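\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\d{\partial}
\def\tr{\operatorname{tr}}
\def\Pf{\operatorname{Pf}}
\def\re{\operatorname{Re}}
\def\B{{\cal B}}
\def\K{{\cal K}}
\def\ve{\varepsilon}
\newcommand{\rf}[1]{(\ref{#1})}

\begin{document}

\begin{center}
{\Large\bf First Order String Theory without\\
\vspace{0.3cm}
the Kodaira-Spencer Equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.3cm}

\begin{quotation}
\noindent
We compute the full perturbative Weyl anomaly of the first-order bosonic string on an almost complex target with a dilaton. Its vanishing implies the Kodaira-Spencer equations on compact almost K\"ahler targets of non-positive degree, but not in general. We prove that on every closed manifold of dimension $D=6,10,14,\ldots$, including the critical $D=26$, every almost complex structure is a uniform limit of smooth, nowhere integrable structures which solve the background equation exactly. The volume form, which encodes the dilaton, can be prescribed, and no condition on the Chern classes arises. For $D=4$ this statement is false.
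\end{quotation}

\section{Introduction}

World-sheet conformal invariance decides in which backgrounds a string can propagate. For ordinary sigma-models the resulting equations are series in $\alpha'$, and little is known about the set of their exact solutions. The question is more accessible in the first-order theory of Losev, Marshakov and Zeitlin \cite{LMZ}, whose bare Lagrangian is $p_a\bar\d X^a+c.c.$, with $a=1,\ldots,n=D/2$. Perturbed by a Beltrami differential $\mu$, it becomes
\be\label{act}
S=\frac1{2\pi\alpha'}\int_\Sigma d^2z\,\left(p_a\,e^a(\bar\d X)+c.c.\right),
\qquad e^a=dX^a+\mu^a_b\,d\bar X^b .
\ee
This action makes sense on any almost complex manifold $(M,J)$, with $e^a$ a local basis of $(1,0)$-forms. The Kodaira-Spencer equations state the vanishing of the Nijenhuis tensor,
\be
(de^a)^{0,2}=\tfrac12N^a_{bc}\,\bar e^b\wedge\bar e^c,\qquad
N(y,w)^a=N^a_{bc}\,\bar y^b\bar w^c .
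\ee

Gamayun, Losev and Marshakov \cite{GLM} showed that the theory \rf{act} has no diagrams beyond one loop. They found that its logarithmic divergence is proportional to $Q(\d X)$, where
\be\label{Q}
Q(w)=\tr U_w^2=N^a_{bd}\,\overline{N^b_{ac}}\,w^c\bar w^d,\qquad U_w=N(\,\cdot\,,w).
\ee
Here $U_w$ is antilinear, so its square is linear. We identify a Hermitian form $Q_{cd}w^c\bar w^d$ with the real $(1,1)$-form $iQ_{cd}\,e^c\wedge\bar e^d$. For $n=3$ the form \rf{Q} had been studied by Bryant \cite{Br}. It was concluded in \cite{GLM}, and again from correlation functions in \cite{GM}, that conformal invariance requires $N=0$.

Subsequent work on first-order beta-functions has concentrated on the inverse metric perturbation \cite{GLS}. For integrable $J$ the chiral theory is conformal only if $c_1(M)=0$ \cite{WN}. Actions of the type \rf{act} also describe the $(n,n)$ non-Riemannian backgrounds of double field theory. Their target-space equations were analysed in \cite{CP}, and the string was quantized on the flat ones in \cite{PS}. We know of no general existence theorem for non-integrable backgrounds.

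To formulate ours, let $\nu$ be a volume form on $M$, and let $\Omega$ be a local $(n,0)$-form with $i^{n^2}\Omega\wedge\bar\Omega=\nu$. Define a real one-form $A$ and the Chern-Ricci form $\rho$ by
\be\label{A}
(d\Omega)^{n,1}=iA\wedge\Omega,\qquad \rho=dA .
\ee
A change of the phase of $\Omega$ shifts $A$ by a gradient. Thus $\rho$ is global, and it represents $2\pi c_1(M)$. We are going to show that the complete condition of Weyl invariance, apart from the constant central charge $D$, is
\be\label{B}
\B(J,\nu)\equiv\rho^{1,1}-2Q=0 .
\ee
Our main result is the following statement about this equation.

\medskip\noindent
{\em Let $M$ be a closed manifold of dimension $2n$, with $n\geq3$ odd. Let $J_0$ be a smooth almost complex structure, $\nu$ a smooth positive volume form and $\gamma$ a smooth real two-form on $M$. Then every $C^0$-neighbourhood of $J_0$ contains a $C^\infty$ almost complex structure $J$ such that}
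\be\label{main}
\B(J,\nu)=\gamma^{1,1},\qquad N\neq0\ \mbox{\em at every point},
\ee
{\em the type being taken with respect to $J$.}
\medskip

\noindent
For $\gamma=0$ this gives exact solutions of \rf{B} in every homotopy class of almost complex structures, for example on $S^6$ and on $\mathbb{CP}^{13}$.

The proof occupies sects.~\ref{ss:sym}--\ref{ss:conv}. It uses the corrugations and smoothing operators of Nash \cite{Nash} (see also \cite{Gr}), K\"all\'en's device of absorbing errors into amplitudes \cite{Ka}, and a lattice localization like that of \cite{DS}. The expansions are those of multiphase geometric optics, as used for the backreaction of gravitational waves \cite{HLT}. Two features of \rf{B} make these methods work: the backreaction of a Beltrami wave can have either sign, and a generic Nijenhuis tensor makes the symbol of the equation surjective in generic directions.

\section{Background field expansion}

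Integration over $p$ restricts $X$ to the $J$-holomorphic maps, $e^a(\bar\d X)=0$. Each is weighted by the inverse determinant of the linearized equation, and there are no further loops \cite{GLM}. We define this determinant by zeta-regularization on a closed world sheet with metric $e^{2\sigma}|dz|^2$, $z=z_1+iz_2$, and vary it in the standard way \cite{Al}.

Choose a Hermitian metric on $M$ and a unitary coframe. There is a unique anti-Hermitian connection $\omega$ with
\be
de^a=-\omega^a_b\wedge e^b+\tfrac12T^a_{bc}\,e^b\wedge e^c+\tfrac12N^a_{bc}\,\bar e^b\wedge\bar e^c ,
\ee
and \rf{A} gives $A=i\tr\omega$ for $\Omega=e^1\wedge\ldots\wedge e^n$. With $Y^a=e^a(\delta X)$, the variation of $e^a(\bar\d X)$ is $\bar\d Y^a+de^a(\delta X,\bar\d X)$, that is
\be
{\cal D}Y=\nabla_{\bar z}Y+UY,\qquad U=U_{\d X}.
\ee
This operator is only real-linear. Its flat adjoint is ${\cal D}^\dagger=-\nabla_z+U^\dagger$, where $U^\dagger$ is again antilinear. The norm of $Y$ contains $e^{2\sigma}$, while the norm of ${\cal D}Y$ and the norms of the zero modes of $p$ are Weyl invariant. Up to a $\sigma$-independent factor the weight is therefore
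\be
Z=\left(\frac{\det{\cal G}}{\det{}'\Delta}\right)^{1/2},\qquad
\Delta=4e^{-2\sigma}{\cal D}^\dagger{\cal D},
\ee
where the determinants are real and ${\cal G}$ is the Gram matrix of a fixed basis of $\ker{\cal D}$. Since $\delta\Delta=-2\delta\sigma\,\Delta$, the variation $\delta\log Z$ is the constant term of ${\rm Tr}\,(\delta\sigma\,e^{-t\Delta})$ at $t\to0$. The zero modes in this trace are supplied by $\det{\cal G}$.

Put $\Theta=U-U^\dagger$. We have $4\nabla_z\nabla_{\bar z}=\nabla_1^2+\nabla_2^2+i[\nabla_1,\nabla_2]$ and $(\Theta i)^2=\Theta^2$. Also, $\nabla_z\circ U-U\nabla_{\bar z}$ is antilinear and of order zero. Completing the square gives
\be
\begin{gathered}
4{\cal D}^\dagger{\cal D}=-(\nabla_1+\Theta)^2-(\nabla_2+\Theta i)^2-{\cal E},\\
{\cal E}=i[\nabla_1,\nabla_2]-4U^\dagger U-2\Theta^2+\mbox{antilinear terms}.
\end{gathered}
\ee
For such an operator the required constant term is $\frac1{4\pi}\int\delta\sigma\tr_{\mathbb R}(e^{-2\sigma}{\cal E}+R/6)\,{\rm vol}_\Sigma$, with $R$ the scalar curvature of $\Sigma$ \cite{V}. Antilinear maps have zero real trace, and $\tr_{\mathbb R}\Theta^2=2\tr_{\mathbb R}(U^2-U^\dagger U)$. The metric-dependent term $U^\dagger U$ thus cancels:
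\be
\tr_{\mathbb R}{\cal E}\,dz_1dz_2=2X^*\rho-8Q(\d X)\,dz_1dz_2=2X^*(\rho^{1,1}-2Q).
\ee
We obtain
\be\label{anom}
\delta\log Z=\frac{D}{24\pi}\int_\Sigma\delta\sigma\,R\,{\rm vol}_\Sigma
+\frac1{2\pi}\int_\Sigma\delta\sigma\,X^*\B(J,\nu),
\ee
where the auxiliary metric enters only through its volume form $\nu$.

A dilaton term $\frac1{4\pi}\int R\,\phi(X)\,{\rm vol}_\Sigma$ in the action adds $\frac1{2\pi}\int\delta\sigma\,2i\d\bar\d\phi(X)$ to \rf{anom}. The substitution $\Omega\to e^{-\phi}\Omega$ gives $A\to A+i(\bar\d-\d)\phi$ and has the same effect. The dilaton is hence included by $\nu\to e^{-2\phi}\nu$.

The first term of \rf{anom} is cancelled by the ghosts at $D=26$. There is a $J$-holomorphic disc through every point of $M$ in every complex direction \cite{NW}. So the second density vanishes on all local solutions if and only if \rf{B} holds. The $Q$-term is the beta-function of \cite{GLM}, and the $\rho$-term comes from the vertices which were set aside there as tadpoles. Linearized around flat space, \rf{B} has the form of the last of the equations (24) of \cite{PS}.

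\section{Rigid and flexible targets}\label{ss:rig}

Let $M$ be closed, and suppose that $J$ is compatible with a symplectic form $\varpi=i\sum e^a\wedge\bar e^a$. The $(0,3)$-part of $d\varpi=0$ is $N^a_{bc}+N^b_{ca}+N^c_{ab}=0$. Contracting with $\overline{N^a_{bc}}$ shows that $2\sum_cQ_{cc}=\sum|N^a_{bc}|^2\equiv|N|^2$. Hence, for any $\nu$,
\be
\int_M\B\wedge\varpi^{n-1}=2\pi\,c_1\cdot[\varpi]^{n-1}-\frac1n\int_M|N|^2\,\varpi^n ,
\ee
which is a variant of Blair's formula for the total scalar curvature \cite{Bl}. If the degree $c_1\cdot[\varpi]^{n-1}$ is non-positive, \rf{B} does force the Kodaira-Spencer equations.

For $n=2$ one has $N(y,w)=\overline{\det(y,w)}\,y_0$ for some vector $y_0$, so $Q(w)=|\det(y_0,w)|^2\geq0$. Then \rf{B} implies $c_1\cdot C\geq0$ for each closed $J$-holomorphic curve $C$. On a closed symplectic four-manifold with $b_2^+>1$ the canonical class has Gromov invariant $\pm1$, and so is a sum of classes of such curves for every tamed $J$ \cite{Ta}. On a smooth quintic surface $b_2^+=9$, and $c_1$ takes the value $-5$ on the canonical class. Hence no $J$ tamed by the K\"ahler form solves \rf{B}. Taming is a $C^0$-open condition, so our main statement fails for $n=2$.

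For $n\geq3$ the form $Q$ has no sign. For example, on $\mathbb C^3$ or a torus take
\be\label{ex}
e^1=dX^1,\qquad e^2=dX^2,\qquad e^3=dX^3+f(X^1,\bar X^1)\,d\bar X^2 .
\ee
Then $N^3_{12}=\d f/\d\bar X^1$, while $U_w^2=0$ and $A=0$. This background is transverse, $\d_a\mu^a_b=0$, and has $Q=\B=0$. It already shows that the conclusion $N=0$ of \cite{GLM,GM} needs an extra hypothesis. We now turn to general targets, where no such ansatz is available.

\section{The background equation as a first-order system}\label{ss:sym}

From now on $n=2r+1\geq3$. Fix a $J_0$-Hermitian metric with volume form $\nu$, and a local unitary coframe $e^a$. Nearby structures $J_\mu$ have coframes $e^a_\mu=e^a+\mu^a_b\bar e^b$, where $\mu$ is a small antilinear endomorphism of $TM$. Define $A_\mu$ by \rf{A} from
$$
\Omega_\mu=\det(1-\mu\bar\mu)^{-1/2}\,e_\mu^1\wedge\ldots\wedge e_\mu^n .
$$
A change of unitary coframe multiplies $\Omega_\mu$ and $\Omega_0$ by the same phase, so $A_\mu-A_0$ is global. With an auxiliary real one-form $\alpha$ and $u=(\mu,\alpha)$, the equation in \rf{main} becomes $F(u)=0$, where
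\be\label{F}
F_1(u)=A_\mu-A_0-\alpha,\qquad
F_2(u)=(\rho_0-\gamma+d\alpha)^{1,1}-2Q(J_\mu).
\ee
The type refers to $J_\mu$. Taking components in the coframe $e_\mu$, we regard $F_2$ as a section of the fixed bundle ${\cal H}$ of $J_0$-Hermitian forms.

Thus $F$ is a smooth function of the jet $j=j^1u=(x,u,\nabla u)$, for a fixed connection $\nabla$. The component $F_1$ is affine in $\nabla u$ and $F_2$ is quadratic. For a real covector $\xi$ and $v=(\dot\mu,\dot\alpha)$ write
\be
F(j+\xi\otimes v)=F(j)+L_j(\xi)v+q_j(\xi,v).
\ee
The symbol $L=(L_1,L_2)$ is linear in $v$, and $q\in{\cal H}$ is quadratic. Neither $L_1$ nor $q$ involves $\dot\alpha$, and $L_1$ depends on the jet only through $(x,\mu)$.

In the rest of this section we take jets with $u=0$ and arbitrary $\nabla u$. Let $N$ be the Nijenhuis tensor of such a jet. Write $\xi=\ell+\bar\ell\neq0$ with $\ell$ of type $(1,0)$, and put
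$$
H=\ker\ell,\qquad \eta(y,w)=\ell(N(y,w))\quad\mbox{for }y,w\in H .
$$
The shift by $\xi\otimes v$ adds $\xi\wedge\dot\mu^a_b\bar e^b$ to $de^a_\mu$, whence
\be\label{dN}
L_1v=2\re(i\ell\circ\dot\mu),\qquad
\dot N(y,w)=\overline{\ell(y)}\,\dot\mu w-\overline{\ell(w)}\,\dot\mu y .
\ee
Suppose that $\ell\circ\dot\mu=0$. Then $\dot U_w=\dot N(\cdot,w)$ has image in $H$ and equals $-\overline{\ell(w)}\dot\mu$ on $H$. If moreover $w\in H$, then $U_w\dot U_wy=\ell(y)N(\dot\mu w,w)$. Taking traces in \rf{Q}, we find
\be\label{Lq}
q=-2\,|\ell|^2\tr\dot\mu^2,\qquad
(L_2v)(w)=-4\re\eta(\dot\mu w,w)\quad\mbox{for }w\in H ,
\ee
where $|\ell|^2$ denotes the Hermitian form $w\mapsto|\ell(w)|^2$. The contributions $(\xi\wedge\dot\alpha)^{1,1}$ to $L_2$ are exactly the Hermitian forms vanishing on $H$.

Regard $\ell\circ N$ as a $(0,2)$-form, and define
\be
\bar\ell\wedge(\ell\circ N)^r=\Pf(N,\ell)\,\bar\Omega_0,\qquad
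m(N)=\max_{\|\ell\|=1}|\Pf(N,\ell)| .
\ee
The Pfaffian is non-zero precisely when $\eta$ is non-degenerate. This is where we need $\dim H=n-1$ to be even. We shall use three facts.

\medskip\noindent
(i) {\em If $\Pf(N,\ell)\neq0$, then $L(\xi)$ is surjective.}

Indeed, $L_1$ is onto by \rf{dN}. On its kernel, $\eta(\dot\mu w,w')$ runs over all sesquilinear forms on $H$. So the restriction of $L_2v$ to $H$ is arbitrary, and $\dot\alpha$ supplies the rest.

\medskip\noindent
(ii) {\em There are $C,c>0$, depending only on $n$, such that for all $N$, all $\xi\neq0$ and either sign $s=\pm1$ one can find $v$ with $\|v\|\leq C(1+\|N\|)$ and}
\be\label{wave}
L(\xi)v=0,\qquad q(\xi,v)=s|\ell|^2,\qquad
m(N+t\dot N)\geq c\,m(N)\ \ \mbox{\em for all }t\in\mathbb R .
\ee

By the unitary normal form of a skew matrix, $H$ is a sum of $r$ planes, orthogonal both for the metric and for $\eta$. On each of them $\eta(y,w)$ is a real multiple of $\bar y^1\bar w^2-\bar y^2\bar w^1$ in a unitary basis. On one such plane put
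\be\label{pol}
\dot\mu(w^1,w^2)=i\,(s_2\bar w^2,\,s_1\bar w^1),\qquad s_1,s_2\in\mathbb R,\quad s_1s_2=-s/4,
\ee
and extend by zero to its orthogonal complement. Then $\ell\circ\dot\mu=0$, the number $\eta(\dot\mu w,w)$ is imaginary, and $\tr\dot\mu^2=2s_1s_2$. By \rf{Lq} the first two conditions in \rf{wave} hold for a suitable $\dot\alpha$ of size $O(\|N\|\,\|\dot\mu\|)$. It remains to arrange the third.

For $n=3$ the Pfaffian is the sesquilinear form $\frac12\epsilon^{dbc}N^a_{bc}\,\ell_a\bar\ell_d$, so $m$ is a norm. The choices $(s_1,s_2)=(1,-s/4)$ and $(-s/4,1)$ give two real lines $\mathbb R\dot N$ meeting at a fixed non-zero angle. The tensor $N$ makes at least half of this angle with one of them, and we take that one.

For $n\geq5$ take $\dot\mu_1,\dot\mu_2$ of the form \rf{pol} on two different planes, with $|s_1|=|s_2|=\frac12$. Every $\dot\mu=\dot\mu_1\cos\vartheta+\dot\mu_2\sin\vartheta$ has the three properties listed after \rf{pol}. Let $\ell_0$ realize the maximum $m(N)$. The form $\ell_0\circ\dot N=\bar\ell\wedge(\ell_0\circ\dot\mu)$ has zero square, so $\Pf(N+t\dot N,\ell_0)=P_0+tP_1$ with $P_1$ linear in $\dot\mu$. Choosing $\vartheta$ with $\re(\bar P_0P_1)=0$ gives \rf{wave} with $c=1$.

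\medskip\noindent
(iii) {\em After an arbitrarily $C^\infty$-small change of $J_0$, one has $m(N)>0$ everywhere.}

The $n$ polynomials $\Pf(N,e^a)$ are, up to constants, the Pfaffians of the matrices $(N^a_{bc})_{b,c\neq a}$. They are irreducible and involve disjoint sets of variables. Their common zero set is thus an irreducible variety of complex codimension $n$, and it contains the algebraic set $\{m=0\}$. The inclusion is strict. To see this, let the only non-zero matrix be $N^1_{bc}$, of rank $2r$ and with kernel along the second basis vector. Then $\Pf(N,\ell)$ is a non-zero multiple of $\ell_1^r\bar\ell_2$, which vanishes at every $e^a$.

Hence $\{m=0\}$ has real codimension at least $2n+2>\dim M$. This set is $GL(n,\mathbb C)$-invariant, and $j^1J\mapsto N$ is a submersion, because the tensors $\dot N$ in \rf{dN} span the whole space. Thom's jet transversality theorem, applied to its strata, gives (iii). We assume from now on that $J_0$ has been so chosen.

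\section{Approximate solutions}\label{ss:app}

Let $\|\cdot\|_k$ be the $C^k$-norm. For a family of sections we write $f=O_\lambda(t)$ if $\|f\|_k\leq C_k\,t\lambda^k$ for all $k\geq0$, with constants uniform in the family. For a profile $f(x,\theta)$, periodic in $\theta$, we require this of every $\theta$-derivative, and denote the $\theta$-average by $\langle f\rangle$. These bounds multiply, and a smooth function of $O_\lambda(1)$ quantities ranging in a compact set is $O_\lambda(1)$. If $f(x,\theta)=O_\lambda(t)$ and $\Lambda\geq\lambda$, then $f(x,\Lambda\psi(x))=O_\Lambda(t)$ for a fixed smooth $\psi$.

First decompose the initial error into a finite sum
\be\label{dec}
-F_2(0)=\sum s f^2|\ell|^2,\qquad s=\pm1,\quad \ell=(d\psi)^{1,0},
\ee
where each $f$ is smooth and compactly supported in a chart on which $d\psi\neq0$. For this, choose locally $n^2$ functions $\psi$ whose forms $|\ell|^2$ are a basis of ${\cal H}$. Write each coefficient as a difference of two positive functions, and use a partition of unity by squares.

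We remove the terms of \rf{dec} one at a time. Suppose that for $\ve\to0$ and $\lambda=\ve^{-p}$ we have a family $u$ with
\be\label{ind}
u=O_\lambda(\ve),\quad \nabla u=O_\lambda(1),\quad F_1(u)=0,\quad F_2(u)=G+O_\lambda(\ve),\quad m\geq m_0>0 .
\ee
Here $G$, $p$ and $m_0$ do not depend on $\ve$, and $m$ is evaluated on the jet $(x,0,\nabla u)$. At the start $u=0$, $p=1$ and $G=F_2(0)$. We shall reproduce \rf{ind} with $G+sf^2|\ell|^2$ in place of $G$, and with new $p$ and $m_0$.

Put $\kappa=\lambda/\ve$ and $\Lambda=\kappa^2/\ve$. In the chart take $\chi_\iota(x)=\chi(\kappa x-\iota)$ for $\iota\in\mathbb Z^{2n}$, with $\chi$ supported in $(-1,1)^{2n}$ and $\sum\chi_\iota^2=1$. Choose smooth periodic functions $h_\iota(\theta)$ which depend only on $\iota$ modulo $2$, have disjoint supports for different residues, and obey $\langle h_\iota\rangle=0$, $\langle h_\iota^2\rangle=1$. At each $(x,\theta)$ at most one product $\chi_\iota h_\iota$ is non-zero.

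Consider a cube meeting the support of $f$, with centre $x_\iota$. On it, $j^1u$ differs from the frozen jet $(x_\iota,0,\nabla u(x_\iota))$ by $O_\kappa(\ve)$. Take the vector given by (ii) for this frozen jet and $\xi=d\psi(x_\iota)$. Extend it as a constant, and let $v_\iota(x)$ be its orthogonal projection to the kernel of $L_1(d\psi)$ at the actual jet. Since $L_1$ is onto, the projection changes the vector by $O_\kappa(\ve)$. Let $v'=(0,\dot\alpha')$ be a fixed smooth solution of $L_2(d\psi)v'=-s|\ell|^2$ at $u=0$. The profile
\be
V=\sum_\iota\left(f\chi_\iota h_\iota\,v_\iota+f^2\chi_\iota^2\,(h_\iota^2-1)\,v'\right)=O_\kappa(1)
\ee
then satisfies, at the actual jet,
\be\label{V}
\langle V\rangle=0,\qquad L_1V=0,\qquad L_2V+q(d\psi,V)=sf^2|\ell|^2+O_\kappa(\ve).
\ee

Let $S$ be the zero-mean primitive of $V$ in $\theta$. With a profile $T=O_\kappa(\kappa)$ still to be chosen, put
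$$
u'=u+\Lambda^{-1}S(x,\Lambda\psi)+\Lambda^{-2}T(x,\Lambda\psi).
$$
As $F_1$ is affine in the derivative, it vanishes at $j^1u+d\psi\otimes V$. Taylor expansion around this jet gives
\be
F_1(u')=\Lambda^{-1}\left(g+L_1\d_\theta T\right)+O_\Lambda(\kappa^2\Lambda^{-2}),
\ee
where the profile $g=O_\kappa(\kappa)$ is independent of $T$ and vanishes outside the support of $f$. Using a right inverse of $L_1$, solve $L_1\d_\theta T=\langle g\rangle-g$. The remaining term $\Lambda^{-1}\langle g\rangle$ does not contain the fast variable. Therefore both $F_1(u')$ and its derivative are $O_\Lambda(\kappa^2/\Lambda)=O_\Lambda(\ve)$.

Now add $F_1(u')$ to $\alpha$. By \rf{F} the resulting $u''$ has $F_1(u'')=0$ exactly, and
$$
u''=O_\Lambda(\ve),\qquad \nabla u''=\nabla u+d\psi\otimes V+O_\Lambda(\ve).
$$
The required value of $F_2$ follows from \rf{V}. At each point of the support of $f$, the new Nijenhuis tensor is within $O(\ve)$ of one of the lines in \rf{wave}, so $m\geq cm_0/2$ for small $\ve$. This reproduces \rf{ind}, with $\Lambda$ in place of $\lambda$.

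After finitely many steps we reach \rf{ind} with $G=0$. The jets of this family lie within $O(\ve)$ of a compact set
\be
\K_0=\{(x,0,P):\ \|P\|\leq C_*,\ m\geq m_*>0\},
\ee
which does not depend on $\ve$.

\section{Expansion to all orders}\label{ss:wkb}

Fix $j_0\in\K_0$. The covectors with non-zero Pfaffian form a non-empty open set, so we can pick $n^2$ of them whose forms $|\ell|^2$ are a basis of ${\cal H}$. Realize them as differentials of global functions $\psi_I$, and list each twice, with the vectors $v_I$ of (ii) for the two signs.

By (i) the symbols $L_j(d\psi_I)$ remain surjective for all jets $j$ near $j_0$, including those with $u\neq0$. The $v_I$ therefore extend to smooth sections $v_I(j)$ of their kernels. The forms $q_I(j)=q_j(d\psi_I,v_I)$ span ${\cal H}$, and their sum vanishes at $j_0$. Rescaling the $v_I$ by smooth factors close to one, we make it vanish near $j_0$. Multiply all these $v_I$ by a common cut-off function of $j$, and collect the data from a finite cover of $\K_0$. We get a compact neighbourhood $\K$ of $\K_0$ and finitely many $\psi_I$, $v_I(j)$, the latter compactly supported, such that
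\be\label{data}
\begin{gathered}
L_j(d\psi_I)v_I=0,\qquad L_j(d\psi_I)\ \mbox{is onto for }j\in{\rm supp}\,v_I,\\
\sum_Iq_I=0,\qquad \mbox{the $q_I(j)$ span ${\cal H}$ for }j\in\K .
\end{gathered}
\ee

Fix $d>0$ and a positive integer $K$, and suppose that
\be\label{hyp}
j^1u\in\K,\quad j^1u=O_\lambda(1),\quad F_1(u)=0,\quad F_2(u)=O_\lambda(\tau^3),\quad \tau=\lambda^{-d}.
\ee
We are going to construct, for large $\lambda$, a smooth $u'$ with
\be\label{concl}
j^1(u'-u)=O_{\lambda^3}(\tau),\qquad F(u')=O_{\lambda^3}(\lambda^{-K}).
\ee
The constants and the threshold for $\lambda$ will depend only on $d$, $K$, the fixed data and the constants in \rf{hyp}.

Put $\Lambda=\lambda^3$ and $\varphi_I=\Gamma^I\psi_I$, where the large constant $\Gamma$ is chosen below. We look for
\be
u'=u+\Lambda^{-1}S(x,\Lambda\varphi)+(0,\beta(x)),
\ee
with $S(x,\theta)=O_\lambda(\tau)$ a zero-mean trigonometric polynomial in the angles $\theta_I$. Write $d_\theta S=\sum d\varphi_I\otimes\d S/\d\theta_I$. Without $\beta$, the residual is
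$$
F\left(x,\ u+\Lambda^{-1}S,\ \nabla u+d_\theta S+\Lambda^{-1}\nabla S\right).
$$
Replace it by its Taylor polynomial of degree $K$ in the increment $\Lambda^{-1}S$ of the second argument. The error is allowed by \rf{concl}. Define $\beta$ to be the $\theta$-average of the first component. Including $\beta$ subtracts it from $F_1$ and adds $(d\beta)^{1,1}$ to $F_2$, and we expand the last term in the same way. The truncated residual is a trigonometric polynomial
\be
{\cal R}(S)=F(u)+L(d_\theta S)+q(d_\theta S)+{\cal T}(S),\qquad \langle{\cal R}_1(S)\rangle=0,
\ee
where $L$ and $q$ are the linear and quadratic terms of $F$ in the derivative, taken at $j^1u$.

The terms in $\beta$ without a factor $\Lambda^{-1}$ vanish, since $F_1(u)=0$ and $\langle d_\theta S\rangle=0$. So each monomial of ${\cal T}$ contains $S$ and a factor $\Lambda^{-1}$, with at most two $x$-derivatives of $S$ or $j^1u$ for each such factor. The monomials linear in $S$ have zero average. Hence ${\cal T}(0)=0$, $j^1\beta=O_\lambda(\tau/\lambda)$, and for zero-mean $S'=O_\lambda(t)$ with $t\leq\tau$,
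\be\label{T}
{\cal T}(S+S')-{\cal T}(S)=O_\lambda(t/\lambda),\qquad
\langle{\cal T}(S+S')-{\cal T}(S)\rangle=O_\lambda(\tau t/\lambda).
\ee

Set $\delta=\max(\tau,\lambda^{-1})$ and
$$
S_I=\sqrt2\,\tau\,\Gamma^{-I}v_I(j^1u)\sin\theta_I,\qquad S_*=\sum_IS_I .
$$
We show by induction on $k\geq1$ that one can achieve
\be\label{ord}
S=S_*+O_\lambda(\tau\delta),\qquad
{\cal R}-\langle{\cal R}\rangle=O_\lambda(\tau\delta^k),\qquad
\langle{\cal R}\rangle=O_\lambda(\tau^2\delta^k).
\ee
For $k=1$ take $S=S_*$. Indeed, $L(d_\theta S_*)=0$ and $\langle q(d_\theta S_*)\rangle=\tau^2\sum q_I=0$, and the other terms are bounded by \rf{hyp} and \rf{T}.

All our profiles will have the following support property: the coefficient of $e^{i{\bf k}\cdot\theta}$ vanishes at $x$ unless $j^1u(x)\in{\rm supp}\,v_I$ for every $I$ with $k_I\neq0$. It holds for the $S_I$, and is preserved by sums, products, derivatives, averaging and mode-by-mode linear maps. We stop once $k\min(d,1)\geq K$, so the modes which occur are bounded in terms of $d$ and $K$, independently of $\Gamma$. For such a mode ${\bf k}\neq0$ let $I$ be the largest index with $k_I\neq0$. Then
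\be
{\bf k}\cdot d\varphi=k_I\Gamma^I\left(d\psi_I+O(\Gamma^{-1})\right).
\ee
Fix $\Gamma$ so large that all these symbols $L=L_j({\bf k}\cdot d\varphi)$ are onto near the corresponding ${\rm supp}\,v_I$. There they have the smooth right inverses $L^*(LL^*)^{-1}$, so no resonances occur.

Assume \rf{ord}. First solve $L(d_\theta S')=\langle{\cal R}\rangle-{\cal R}$ mode by mode, which gives a real $S'=O_\lambda(\tau\delta^k)$. Adding $S'$ to $S$ changes $q(d_\theta S)$ by $O_\lambda(\tau^2\delta^k)$. Together with \rf{T}, this shows that the oscillating part of the new residual is $O_\lambda(\tau\delta^{k+1})$. Its average lies in ${\cal H}$ and is still $O_\lambda(\tau^2\delta^k)$.

Next use the spanning property in \rf{data} to write this average as $-2\tau^2\sum t_Iq_I$, with functions $t_I(x)=O_\lambda(\delta^k)$. Add $S''=\sum t_IS_I$ to the profile. We have $L(d_\theta S'')=0$. The quadratic term changes by $O_\lambda(\tau^2\delta^k)$, and since $S-S_*=O_\lambda(\tau\delta)$ its average changes by
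$$
2\tau^2\sum t_Iq_I+O_\lambda(\tau^2\delta^{k+1}).
$$
Using \rf{T} once more, we get \rf{ord} for $k+1$. At the last step $\delta^k\leq\lambda^{-K}$, and the substitution $\theta=\Lambda\varphi$ completes the proof of \rf{concl}.

\section{Exact solutions}\label{ss:conv}

It remains to iterate \rf{concl} while controlling the loss of derivatives. We use the interpolation inequality $\|f\|_k^2\leq C\|f\|_0\|f\|_{2k}$ and Nash's smoothing operators $\Pi_\kappa$ \cite{Nash,Gr}, for which
\be\label{sm}
\|\Pi_\kappa u-u\|_k\leq C\kappa^{k-l}\|u\|_l,\qquad
\|\Pi_\kappa u\|_l\leq C\kappa^{l-k}\|u\|_k,\qquad k\leq l ,
\ee
with $C$ depending on $k$ and $l$. Fix a compact neighbourhood $\K'$ of $\K_0$ in the interior of $\K$. For an integer $l\geq12$ call a smooth $u$ {\em of type $(l,\lambda)$} if
\be
j^1u\in\K',\qquad \|u\|_{l+1}\leq\lambda^l,\qquad \|F(u)\|_0\leq\lambda^{-l}.
\ee

Given such a $u$, put $\kappa=\lambda^2$ and $\tilde u=\Pi_\kappa u$. By \rf{sm},
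$$
j^1\tilde u=O_\kappa(1),\qquad \|\tilde u-u\|_{k+1}\leq C\lambda^{2k-l}\quad(0\leq k\leq l).
$$
Thus $F(\tilde u)=O_\kappa(1)$ and $\|F(\tilde u)\|_0\leq C\lambda^{-l}$, and interpolation gives $F(\tilde u)=O_\kappa(\lambda^{-l/2})$. Adding $F_1(\tilde u)$ to $\alpha$ makes $F_1$ vanish. It changes the jet by $O_\kappa(\lambda^{2-l/2})$, which is $O_\kappa(\lambda^{-l/3})$.

For large $\lambda$ we are now in the situation \rf{hyp}, with frequency $\kappa$ and $\tau=\lambda^{-l/9}$. All the constants depend only on $l$ and the fixed data, and not on the higher derivatives of $u$. Applying \rf{concl} with $K=4(l+1)$ gives $u'$ with $j^1u'=O_{\lambda^6}(1)$ and $\|F(u')\|_0\leq C\lambda^{-8(l+1)}$. Hence there is a threshold $\lambda_l$, independent of $u$, such that for $\lambda\geq\lambda_l$
\be\label{step}
\|u'-u\|_{k+1}\leq\lambda^{6k-l/10}\qquad(0\leq k\leq l),
\ee
and $u'$ is of both types $(l,\lambda^7)$ and $(l+1,\lambda^7)$, provided its jets stay in $\K'$.

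To start the iteration, take the final family of sect.~\ref{ss:app}. It satisfies \rf{hyp} with $\tau^3=\ve$. Applying \rf{concl} with $K=49$, we get for small $\ve$ a section of type $(12,\lambda^4)$. Renaming the frequency, we have sections of type $(12,\lambda)$ with $\lambda$ arbitrarily large and with jets arbitrarily close to $\K_0$.

Now repeat the step $u\to u'$, $\lambda\to\lambda^7$. Raise $l$ by one whenever the new frequency exceeds $\lambda_{l+1}$, and otherwise keep it. By \rf{step} with $k=0$, the total displacement of the jets is at most $\lambda^{-1}+\lambda^{-7}+\lambda^{-49}+\ldots$, where $\lambda$ is the initial frequency. If this frequency is large, the jets never leave $\K'$.

The frequencies tend to infinity, and so does $l$. For each fixed $k$ we eventually have $l\geq60k+10$, and from then on \rf{step} is summable. The sequence thus converges in every $C^k$ to a smooth solution of $F(u)=0$. Its jets are as close to $\K_0$ as we wish. Therefore $\mu$ is uniformly small and $N$ vanishes nowhere, which completes the proof of \rf{main}.

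\section{Discussion}

We have found that the Weyl anomaly of the first-order string is governed by the form $\rho^{1,1}-2Q$. Its vanishing implies the Kodaira-Spencer equations when extra structure gives $Q$ a sign, as on the almost K\"ahler targets of sect.~\ref{ss:rig}. Without such structure, short Beltrami waves produce a backreaction \rf{wave} of either sign, which can cancel any anomaly. In particular, a closed $26$-dimensional manifold carries a smooth anomaly-free background of the type \rf{act} if and only if it is almost complex. The condition $c_1=0$ of the integrable case disappears, since $Q$ compensates the Chern-Ricci form.

The flexibility persists if one keeps only the flat world-sheet criterion of \cite{GLM}. Taking $\gamma=\rho_0$ in \rf{F} gives a $C^0$-dense set of smooth, nowhere integrable structures with $2Q=(d\alpha)^{1,1}$. For them the logarithmic divergence $Q(\d X)$ is a total derivative on the equations of motion.

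Two questions are left open. The first concerns even $n\geq4$. The polarizations \rf{pol} still exist, so sect.~\ref{ss:app}, with the condition on $m$ dropped, makes the anomaly uniformly as small as desired. But $\eta$ is then always degenerate, and we obtain exact solutions only on $M\times T^2$, not on $M$ itself. The second concerns non-perturbative effects. Formula \rf{anom} describes the local anomaly of the measure at each smooth holomorphic map. We have not studied the integrals over the moduli spaces of these maps, or possible contributions from their boundaries.

\begin{thebibliography}{99}

\bibitem{LMZ} A.~Losev, A.~Marshakov and A.~Zeitlin, {\em On first order formalism in string theory}, Phys. Lett. B633 (2006) 375.

\bibitem{GLM} O.~Gamayun, A.~Losev and A.~Marshakov, {\em First order string theory and the Kodaira-Spencer equations. I}, arXiv:0906.4746.

\bibitem{Br} R.~Bryant, {\em Remarks on the geometry of almost complex 6-manifolds}, math/0508428.

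\bibitem{GM} O.~Gamayun and A.~Marshakov, {\em First order string theory and the Kodaira-Spencer equations. II}, arXiv:0907.1503.

\bibitem{GLS} O.~Gamayun, A.~Losev and M.~Shifman, arXiv:2307.04665 and arXiv:2312.01885.

\bibitem{WN} E.~Witten, hep-th/0504078; N.~Nekrasov, hep-th/0511008.

\bibitem{CP} K.~Morand and J.-H.~Park, arXiv:1707.03713; K.~Cho and J.-H.~Park, arXiv:1909.10711.

\bibitem{PS} J.-H.~Park and S.~Sugimoto, {\em String theory and non-Riemannian geometry}, arXiv:2008.03084.

\bibitem{Nash} J.~Nash, Ann. Math. 60 (1954) 383; Ann. Math. 63 (1956) 20.

\bibitem{Gr} M.~Gromov, {\em Partial Differential Relations}, Springer, 1986.

\bibitem{Ka} A.~K\"all\'en, Ark. Mat. 16 (1978) 29.

\bibitem{DS} C.~De Lellis and L.~Sz\'ekelyhidi, {\em Dissipative continuous Euler flows}, Invent. Math. 193 (2013) 377.

\bibitem{HLT} C.~Huneau and J.~Luk, arXiv:2404.07659; A.~Touati, arXiv:2402.17530.

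\bibitem{Al} A.~Polyakov, Phys. Lett. B103 (1981) 207; O.~Alvarez, Nucl. Phys. B216 (1983) 125.

\bibitem{V} D.~Vassilevich, {\em Heat kernel expansion: user's manual}, Phys. Rept. 388 (2003) 279.

\bibitem{NW} A.~Nijenhuis and W.~Woolf, Ann. Math. 77 (1963) 424.

\bibitem{Bl} D.~Blair, {\em The ``total scalar curvature'' as a symplectic invariant and related results}, Proc. 3rd Congress of Geometry, Thessaloniki, 1991.

\bibitem{Ta} C.~Taubes, {\em Seiberg-Witten and Gromov Invariants for Symplectic 4-Manifolds}, International Press, 2000; D.~McDuff, {\em Lectures on Gromov invariants for symplectic 4-manifolds}, in {\em Gauge Theory and Symplectic Geometry}, Kluwer, 1997.

\end{thebibliography}

\end{document}
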